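\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vl}{\mathbf{l}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\qdet}{qdet}
\DeclareMathOperator{\sgn}{sgn}

\title{\Large\bf Deformed spin Calogero-Sutherland model\\ and multi-component quantum Hall edges}
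\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atai and Langmann showed that the collective field Hamiltonian of the Calogero-Sutherland (CS) model acts on products of electron and quasi-hole operators of a Laughlin edge as the deformed CS Hamiltonian.
We extend this theorem to edges with any number $n$ of chiral bosons and $K$-matrix $K_{ab}=\delta_{ab}+p$, for all real $p>-1/n$. These include the Jain edges at filling $n/(np+1)$.
The result is a deformed spin CS model whose two kinds of particles carry dual representations of $\mathfrak{gl}_n$.
We prove that this model is integrable with Yangian symmetry, and that the collective field description holds for its whole hierarchy.
We also prove that the anyon states form a basis of the Fock space, and that their orthogonalization diagonalizes the hierarchy.
The range of the theorem is optimal: up to direct sums, no other positive definite $K$-matrix has such a collective field description.
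\end{abstract}

\section{Introduction}
The Calogero-Sutherland (CS) model is tied to the edge theory of the fractional quantum Hall effect \cite{Wen} by its collective field description: one operator on the Fock space of a chiral boson acts as the CS Hamiltonian on every product of electron operators; see e.g.\ \cite{CL}.
Atai and Langmann \cite[Theorem~3.1]{AL} proved that the same operator acts on products of electron and quasi-hole operators as the Hamiltonian of the deformed CS model \cite{CFV,SV1}.
Their theorem covers one boson, rational coupling, and the first three conservation laws.

A general chiral abelian edge has $n$ bosons and is specified by a positive definite $n\times n$ matrix $K$.
It has $n$ electron operators with statistics matrix $K$, and $n$ quasi-hole operators with statistics matrix $K^{-1}$ \cite{ABS}.
In this paper we find all $K$ to which the theorem of \cite{AL} extends, and for these we prove it for all conservation laws.
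The relevant matrices are
\begin{equation}\label{K}
K_{ab}=\delta_{ab}+p,\qquad g\equiv\nu^2\equiv 1+np>0 .
\end{equation}
Even integers $p>0$ give the Jain edges at filling $n/(np+1)$, but we allow all real $p>-1/n$.
Let $\Phi^{N,M}$ be a product of $N$ electron operators at positions $x_j$ and $M$ quasi-hole operators at positions $y_k$, regarded as a vector in $(\C^n)^{\otimes(N+M)}$.
We construct an operator $\cH$, independent of $N$ and $M$, such that
\begin{equation}\label{intro}
\cH\,\Phi^{N,M}|0\rangle=\Bigl(H_{N,M}+\frac{M}{12}(g-g^{-1})\Bigr)\Phi^{N,M}|0\rangle ,
\end{equation}
where
\begin{multline}\label{Hintro}
H_{N,M}=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}+g\sum_{k=1}^M\frac{\partial^2}{\partial y_k^2}
+\sum_{j<j'}\frac{p(P_{jj'}+p)}{2\sin^2\frac12(x_j-x_{j'})}\\
+\sum_{k<k'}\frac{p(P_{N+k,N+k'}-p/g)}{2\sin^2\frac12(y_k-y_{k'})}
-\sum_{j,k}\frac{p\,\Pi_{j,N+k}}{2\sin^2\frac12(x_j-y_k)} .
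\end{multline}
Here $P=\sum_{a,b}E^{ab}\otimes E^{ba}$ exchanges two spins and $\Pi=\sum_{a,b}E^{ab}\otimes E^{ab}$ contracts them.
For $n=1$ this is the deformed CS Hamiltonian, and for $M=0$ it is the spin CS Hamiltonian. We call it the {\em deformed spin CS Hamiltonian}.

Our main result is Theorem~\ref{Thm:Main}. It gives \eqref{intro} as a special case of an operator identity, shows that \eqref{Hintro} is integrable with Yangian symmetry, and extends \eqref{intro} to conservation laws of every order.
Theorem~\ref{Thm:K} is a converse.
Together they say: {\em a chiral abelian edge has a collective field description of its electrons and quasi-holes exactly when $K$ is a direct sum of matrices \eqref{K}, and the description then holds to all orders.}

As an application we prove in Theorem~\ref{Thm:basis} that suitably ordered products of Fourier modes of the electron and quasi-hole operators give a basis of the Fock space.
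For $n=1$ this basis was proposed by van Elburg and Schoutens \cite{ES}.
Character identities of the required kind come from generalized Durfee squares \cite{An,Bo}, so the point is linear independence.
We show further that the Gram-Schmidt process turns this basis into an eigenbasis of the whole hierarchy. This needs no non-degeneracy condition of the kind assumed in \cite[Appendix~B]{AL}.

Several special cases and related results are known.
For $n=1$, the higher integrals of the deformed model are restrictions of operators on symmetric functions \cite{SV2,SV3}; see also \cite{NS}. This is the symmetric function counterpart of the case $n=1$ of our hierarchy.
Also for $n=1$, the orthogonality and norms of the super Jack polynomials were obtained in \cite{AHL}, and the Hamiltonian identity of \cite{AL} was extended to the elliptic model in \cite{BLL}.
For $M=0$, infinite-particle limits of the spin model were constructed in \cite{AMY,U,KM}. In the bosonic setting of \cite{AMY} the dual Hamiltonian is not of two-body type.
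Deformed spin operators of other forms are obtained from Cherednik algebras in \cite{FVV}.
We are not aware of an earlier treatment of \eqref{intro} or \eqref{Hintro} with $n\geq2$ and both kinds of particles.

We borrow three ideas.
Producing conserved quantities from repeated commutators of $\cH$ with currents is standard for affine Yangians; cf.\ \cite{Ko}.
The composition rule \eqref{comp} is a form of their coproduct \cite{GNW,GRZ}.
The leading-term argument in Section~\ref{sec:basis} is modelled on \cite{SV1}.

Section~\ref{sec:model} defines the model and its higher Hamiltonians.
The main result is stated and proved in Section~\ref{sec:main}.
Section~\ref{sec:basis} treats the anyon basis, Section~\ref{sec:K} proves the converse, and Section~\ref{sec:con} concludes.
Some computations are collected in Appendix~\ref{app}.

\medskip\noindent{\bf Notation:}
Spin indices run over $1,\ldots,n$. The $E^{ab}$ are matrix units, the $\ve_a$ are the unit vectors of $\R^n$, and $\one=\sum_a\ve_a$.
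Functions of $u$ are formal series in $u^{-1}$.
We take $\nu>0$ and set $\sigma\equiv(\nu-1)/n$, $\bar\sigma\equiv(\nu^{-1}-1)/n$, so that
\begin{equation}\label{sig}
2\sigma+n\sigma^2=p,\qquad 2\bar\sigma+n\bar\sigma^2=-p/g,\qquad \sigma+\bar\sigma+n\sigma\bar\sigma=0 .
\end{equation}
The case $p=0$ is that of free fermions. We assume $p\neq0$, except in Theorem~\ref{Thm:Main}(a) and Section~\ref{sec:K}.

\section{Deformed spin Calogero-Sutherland model}\label{sec:model}
\subsection{Definition and basic facts}
Write $x_{N+k}=y_k$, $z_j=\ee^{-\ii x_j}$ and $D_j=z_j\partial/\partial z_j$. Put
\[
\epsilon_j=1,\quad X_j^{ab}=E_j^{ab}+\sigma\delta_{ab}\quad(j\leq N),\qquad
\epsilon_j=-g,\quad X_j^{ab}=-E_j^{ba}-\bar\sigma\delta_{ab}\quad(j>N).
\]
By \eqref{sig}, in the region $|z_1|>\cdots>|z_{N+M}|$ the operator \eqref{Hintro} is
\begin{equation}\label{H}
H_{N,M}=\sum_j\epsilon_jD_j^2-2p\sum_{j<k}\sum_{m>0}m\Bigl(\frac{z_k}{z_j}\Bigr)^m\sum_{a,b}X_j^{ab}X_k^{ba}.
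\end{equation}
We also need the currents $\hat J^{ab}_m\equiv\sum_jz_j^{-m}X_j^{ab}$, $m\in\Z$.

\subsection{Monodromy matrix and higher Hamiltonians}
By a {\em system} we mean an operator $H$ together with operators $J^{ab}_m$. For any system we set $J_m=\sum_aJ^{aa}_m$ and
\begin{equation}\label{Sigma}
\begin{gathered}
J_m^{+,ab}=J_m^{ab}+\sigma\delta_{ab}J_m,\qquad J_m^{-,ab}=J_m^{ab}+\bar\sigma\delta_{ab}J_m,\\
B^{ab}(u)=\bigl(u-\tfrac12-\tfrac12\ad H\bigr)^{-1}J_{-1}^{-,ab},\qquad
\Sigma^{ad,cb}(u)=\delta_{ad}\delta_{cb}-p\,[J_1^{+,cd},B^{ab}(u)],\\
S^{ab}(u)=\sum_c\Sigma^{ac,cb}(u)=\delta_{ab}-p\nu\,[J_1,B^{ab}(u)] .
\end{gathered}
\end{equation}
A hat marks these objects for the system $(H_{N,M},\hat J)$.
Since $\hat J_1$ is a scalar function, $\hat S=1+O(u^{-2})$.
Hence there is a unique matrix $\hat T(u)=1+O(u^{-1})$ with
\begin{equation}\label{That}
\hat T(u)=\hat S(u)\hat T(u-g).
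\end{equation}
Its coefficients are differential operators, computed by a finite recursion.
We shall see that $\hat T$ obeys the {\em Yangian relations}
\begin{equation}\label{RTT}
(u-v)[T^{ab}(u),T^{cd}(v)]=p\bigl(T^{cb}(u)T^{ad}(v)-T^{cb}(v)T^{ad}(u)\bigr).
\end{equation}
The quantum determinant is
\[
\qdet T(u)=\sum_{w\in S_n}\sgn(w)\,T^{w(1)1}(u)\,T^{w(2)2}(u-p)\cdots T^{w(n)n}(u-(n-1)p).
\]
If \eqref{RTT} holds, its coefficients commute with all $T^{ab}(v)$. It is multiplicative on products of two solutions of \eqref{RTT} whose entries commute with each other \cite[Chapter~1]{Mo}.
With $\ell(u)=\log(1+p/u)$, we define the higher Hamiltonians by
\begin{equation}\label{Hk}
\log\qdet\hat T(u)=\sum_{k\geq1}\frac{(-1)^{k-1}}{(k-1)!}\,\ell^{(k-1)}(u)\,H^{(k)}_{N,M}.
\end{equation}

We recall what is known for $M=0$.
Consider the functions $\prod_{j<k}(z_j-z_k)^p\prod_jz_j^\lambda\cdot f(z)$, with $\lambda\in\R$ and $f$ a spin-valued Laurent polynomial.
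Let $s_{jk}$ exchange $z_j$ and $z_k$ in $f$, and let $\cP$ be the subspace on which $s_{jk}=-P_{jk}$ for all $j\ne k$. Put
\[
\pi_j=D_j-p\sum_{k\neq j}\frac{z_j}{z_j-z_k}s_{jk},\qquad Y_j=\pi_j+p\sum_{k<j}s_{jk}.
\]
We use the following results of Bernard, Gaudin, Haldane and Pasquier \cite{BGHP}.
The $Y_j$ commute, and their power sums commute with all $\pi_j$ and $s_{jk}$.
One has $\sum_jY_j=\sum_jD_j$, and $\sum_jY_j^2$ is $H_{N,0}$ with $P_{jk}$ replaced by $-s_{jk}$.
On $\cP$, the matrix
\begin{equation}\label{BGHP}
T^{ab}(u)=\delta_{ab}+p\sum_j\frac{E_j^{ab}}{u-\pi_j}
\quad\text{obeys \eqref{RTT}, and}\quad
\qdet T(u)=\prod_j\Bigl(1+\frac p{u-Y_j}\Bigr).
\end{equation}

\begin{lemma}\label{lem:Dunkl}
Let $M=0$. On $\cP$, the matrix $\hat T$ equals $T$ in \eqref{BGHP}, and
\begin{equation}\label{fact}
\hat\Sigma^{ad,cb}(u)=\hat T^{ad}(u)\,\bigl(\hat T(u-g)^{-1}\bigr)^{cb}.
\end{equation}
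In particular, $H^{(k)}_{N,0}=\sum_jY_j^{k-1}$ on $\cP$.
\end{lemma}
(The proof is in Appendix~\ref{app:Dunkl}.)

The next lemma describes the coupling to a second system.
Let $(\check H,\check J)$ commute with $(H_{N,M},\hat J)$. Suppose there is a grading in which $\check J^{ab}_{-m}$ has degree $m$, while $\check H$ and the first system have degree $0$. Infinite sums of terms of increasing degree are allowed. Form the system
\begin{equation}\label{comp}
J=\hat J+\check J,\qquad H=H_{N,M}+\check H-2p\sum_{m>0}m\sum_{a,b}\hat J^{ab}_m\check J^{ba}_{-m}.
\end{equation}

\begin{lemma}\label{lem:comp}
The series $\Sigma$ of \eqref{comp} has no terms of negative degree. Its part of degree $0$ is
\begin{equation}\label{Sigma0}
\Sigma_0^{ad,cb}=\hat\Sigma^{ad,cb}-p\sum_{e,f}\Bigl[\check J_1^{+,cd},\,
\bigl(u-\tfrac12-\tfrac12\ad(H_{N,M}+\check H)\bigr)^{-1}\bigl(\hat\Sigma^{af,eb}\check J_{-1}^{-,fe}\bigr)\Bigr].
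\end{equation}
If $\hat\Sigma$ commutes with $H_{N,M}$ and obeys \eqref{fact}, then the part of degree $0$ of $S$ is
\begin{equation}\label{S0}
S_0(u)=\hat T(u)\check S(u)\hat T(u-g)^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{sig}, $\sum_{e,f}\hat J_1^{ef}\check J_{-1}^{fe}=\sum_{e,f}\hat J_1^{+,ef}\check J_{-1}^{-,fe}$.
Solving $(u-\frac12-\frac12\ad H)B=J^-_{-1}$ degree by degree gives $B=\hat B+B_1+\cdots$, where
\[
\bigl(u-\tfrac12-\tfrac12\ad(H_{N,M}+\check H)\bigr)B_1^{ab}
=\check J_{-1}^{-,ab}-p\sum_{e,f}[\hat J_1^{+,ef},\hat B^{ab}]\check J_{-1}^{-,fe}
=\sum_{e,f}\hat\Sigma^{af,eb}\check J_{-1}^{-,fe}.
\]
The only possible term of negative degree in $\Sigma$ is $-p[\check J_1^+,\hat B]=0$, and the terms of degree $0$ give \eqref{Sigma0}.
If $\hat\Sigma$ commutes with $H_{N,M}$, then \eqref{Sigma0} equals $\sum_{e,f}\hat\Sigma^{af,eb}\check\Sigma^{fd,ce}$.
Insert \eqref{fact} and sum over $c=d$.
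\end{proof}

\section{Main result}\label{sec:main}
\subsection{Prerequisites}
We use $n$ free fermions and the boson-fermion correspondence; see \cite{Kac}.
Let $\psi_{a,m}$ create a fermion in the {\em level} $l=nm+a$, where $m\in\Z$. Set
\[
\psi_a(z)=\sum_m\psi_{a,m}z^m,\qquad \psi_a^*(z)=\sum_m\psi_{a,m}^\dag z^{-m-1}.
\]
Let $\cD$ be the algebraic orthogonal sum of copies of the fermion Fock space, labelled by $t\in\R$.
We let $Z^\lambda$ be the shift $t\to t+\lambda$. The currents
\[
J_m^{ab}=\sum_{m'}\no{\psi_{a,m'-m}\psi^\dag_{b,m'}}+t\,\delta_{m,0}\delta_{ab}
\]
represent $\widehat{\mathfrak{gl}}_n$ at level one. The $n$ chiral bosons are $\rho^a(z)=\sum_m\rho^a_mz^{-m}$, with $\rho^a_m=J^{aa}_m$.

The {\em vacuum} $|F,t\rangle$ has exactly the levels $l\leq F$ filled, and $|0\rangle=|0,0\rangle$.
The {\em sector} $\cD_{F,t}$ consists of the states with the same fermion number and the same $t$.
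It is graded by energy, with $|F,t\rangle$ of degree $0$ and $J^{ab}_{-m}$ of degree $m$. The graded pieces are finite-dimensional.
States of degree $0$ are called {\em ground states}.
If $n$ divides $F$, the vacuum is the only ground state up to a factor, and $J_0^{ab}=q\delta_{ab}$ on it, where $q=t+F/n$. We call it a {\em singlet vacuum of charge $q$}.
The sectors $(F,t)$ and $(F+n,t-1)$ are equivalent; this redundancy is harmless.

For $\alpha=\pm\ve_a+\lambda\one$, let $R_\alpha=R_a^{\pm1}Z^\lambda$, with $R_a$ the fermion Klein factor. Define
\begin{equation}\label{vertex}
\phi_\alpha(z)=z^{\alpha\cdot\rho_0/2}R_\alpha z^{\alpha\cdot\rho_0/2}
\exp\Bigl(\sum_{m>0}\frac{\alpha\cdot\rho_{-m}}mz^m\Bigr)\exp\Bigl(-\sum_{m>0}\frac{\alpha\cdot\rho_m}mz^{-m}\Bigr).
\end{equation}
As in this formula, boson normal ordering treats the zero modes symmetrically.
The {\em electron} operators $\phi_a$ and the {\em quasi-hole} operators $\bar\phi_a$ belong to
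\[
\alpha_a=\ve_a+\sigma\one,\qquad\beta_a=-\ve_a-\bar\sigma\one ,
\]
respectively. By \eqref{sig}, $\alpha_a\cdot\alpha_b=K_{ab}$, $\beta_a\cdot\beta_b=(K^{-1})_{ab}$ and $\alpha_a\cdot\beta_b=-\delta_{ab}$.
With $\Gamma_\pm(z)=\exp(\pm\sum_{m>0}J_{\mp m}z^{\pm m}/m)$, the boson-fermion correspondence gives
\begin{equation}\label{circ}
\begin{aligned}
\phi_a(z)&=\phi_a^\circ(z)\,z^{(1+p)/2+t+\sigma J_0},&\phi^\circ_a&=\Gamma_+^{\sigma}\,\psi_a\,\Gamma_-^{\sigma}Z^{\sigma},\\
\bar\phi_a(z)&=\bar\phi_a^\circ(z)\,z^{(1-p/g)/2-t-\bar\sigma J_0},\qquad&\bar\phi^\circ_a&=\Gamma_+^{-\bar\sigma}\,\psi^*_a\,\Gamma_-^{-\bar\sigma}Z^{-\bar\sigma}.
\end{aligned}
\end{equation}
Let $\Phi=\Phi^{N,M}$ be the vector with components
\[
\Phi_{\va}=\phi_{a_1}(z_1)\cdots\phi_{a_N}(z_N)\bar\phi_{a_{N+1}}(z_{N+1})\cdots\bar\phi_{a_{N+M}}(z_{N+M}).
\]
These are quadratic forms on $\cD$ for $|z_1|>\cdots>|z_{N+M}|>0$. By \eqref{circ},
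\begin{equation}\label{JPhi}
[J_m^{ab},\Phi]=\hat J^{ba}_{-m}\Phi .
\end{equation}

\subsection{Collective field representation of the deformed spin CS model}
For $v\in\R^n$ with mean $\bar v=\frac1n\sum_av_a$, let
\[
C(v)=\nu\sum_av_a^3+\frac{(\nu-1)^2}2\sum_a(v_a-\bar v)^3 .
\]
Let $W$ be the constant term of $\frac13\no{C(\rho(z))}$. The collective field Hamiltonian is
\begin{equation}\label{cH}
\cH=W-p\,\cC-\frac{c_\nu}\nu J_0,\qquad \cC=\sum_{m>0}m\sum_{a,b}J^{ab}_{-m}J^{ba}_m,\qquad c_\nu=\frac{2g-1+p^2}{12}.
\end{equation}
For $n=1$ this is the operator $\cH^{\nu,3}$ of \cite{CL,AL}.

From now on, $\Sigma$ and $S$ belong to the system $(\cH,J)$ on $\cD$. Since $S=1-p/u+O(u^{-2})$, there is a unique $\cT(u)=1+O(u^{-1})$ with
\begin{equation}\label{cT}
\chi(u)\cT(u)=S(u)\cT(u-g),\qquad\chi(u)=1-\frac p{u-(1-p)/2}.
\end{equation}
We define $\cH^{\nu,k}$, $k\geq1$, by \eqref{Hk} with $\cT$ in place of $\hat T$.
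These operators preserve sector, degree and all charges $\rho_0^a$.
Finally, define polynomials $d_k$ by
\begin{equation}\label{dk}
\sum_{k\geq1}d_k(\kappa)\frac{\tau^{k-1}}{(k-1)!}=-\ee^{-g\kappa\tau}\frac{\sinh(\tau/2)}{\sinh(g\tau/2)}.
\end{equation}

\begin{theorem}\label{Thm:Main}
Let $n\geq1$, $p>-1/n$ and $N,M\geq0$.

\smallskip\noindent{\rm(a)} As quadratic forms on $\cD$,
\begin{equation}\label{opid}
[\cH,\Phi]=\Bigl(H_{N,M}+\frac M{12}(g-g^{-1})\Bigr)\Phi-2p\sum_{m>0}m\sum_{a,b}\hat J^{ab}_m\,\Phi\,J^{ab}_m .
\end{equation}

\noindent{\rm(b)} The matrices $\cT$ and $\hat T$ obey the Yangian relations.
The $\cH^{\nu,k}$ are commuting symmetric operators, and
\[
\cH^{\nu,1}=\frac1\nu J_0,\qquad\cH^{\nu,2}=\frac12\rho_0\cdot\rho_0+\sum_{m>0}\rho_{-m}\cdot\rho_m,\qquad\cH^{\nu,3}=\cH .
\]
For every $k\geq1$ and every ground state $\omega$,
\begin{equation}\label{allk}
[\cH^{\nu,k},\Phi^{N,M}]\,\omega=H^{(k)}_{N,M}\Phi^{N,M}\omega .
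\end{equation}

\noindent{\rm(c)} The differential operators $H^{(k)}_{N,M}$ commute with each other and with $\hat T(u)$. They satisfy $H^{(3)}_{N,M}=H_{N,M}+\frac M{12}(g-g^{-1})$ and
\begin{equation}\label{symbol}
H^{(k)}_{N,M}=\sum_{j\leq N}D_j^{k-1}+(-g)^{k-2}\sum_{j>N}D_j^{k-1}+\text{lower order terms}.
\end{equation}
For one particle, $H^{(k)}_{1,0}=D^{k-1}$ and $H^{(k)}_{0,1}=d_k(D)$.
In general, $H^{(k)}_{N,M}$ is the sum of the operator for the first particle, the operator for the remaining particles, and terms whose coefficients are $O(z_1^{-1})$ as $z_1\to\infty$.
\end{theorem}

The last term in \eqref{opid} vanishes on ground states.
Theorem~3.1 of \cite{AL} is the case $n=1$, $k\leq3$, $g$ rational of \eqref{allk}.
The $\cH^{\nu,k}$ are essentially self-adjoint, since they preserve the finite-dimensional graded pieces.

\subsection{Proof of Theorem~\ref{Thm:Main}}
Part (a) follows from the one-particle case, which is computed in Appendix~\ref{app:one}.
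Indeed, apply the Leibniz rule to $[\cH,\Phi]$.
The $j$th factor produces the term $-2p\sum_{m>0}m\sum_{a,b}z_j^{-m}X_j^{ab}$ times the product with $J^{ab}_m$ inserted after that factor.
Move $J_m^{ab}$ to the right using \eqref{JPhi}. The commutators give the potential in \eqref{H}, and what remains is the last term of \eqref{opid}.

For (b) and (c), we transfer identities from the undeformed model to $\cD$, and then from $\cD$ to the deformed model.
Let $(\cdot,\cdot)$ be the bilinear form in which the fermion basis is orthonormal. The coefficients of all our operators are real in this basis.
Define $\Phi^\top$ by $(\Phi^\top\eta,\xi)=(\eta,\Phi\xi)$.
Then \eqref{JPhi} and \eqref{opid} say that
\begin{equation}\label{inter}
\Phi^\top\text{ intertwines }(\cH,J)\text{ with the system \eqref{comp} for }(\check H,\check J)=(\cH,J),
\end{equation}
up to an additive constant in $H$, which drops out of \eqref{Sigma}.
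For a vacuum $\omega$, write $f_\eta=(\eta,\Phi^{N,M}\omega)$. To reach the sector $\cD_{F,t}$ one takes
\begin{equation}\label{omega}
\omega=\omega_{N,M}\equiv|F_0,t_0\rangle,\qquad F_0=F-N+M,\quad t_0=t-N\sigma+M\bar\sigma .
\end{equation}

\begin{lemma}\label{lem:faith}
{\rm(i)} On a fixed graded piece of $\cD_{F,t}$, the map $\eta\mapsto f_\eta$ is injective if $\max(N,M)$ is large.
{\rm(ii)} Fix $N$, $M$ and $\omega$. A matrix differential operator with rational coefficients that annihilates all $f_\eta$ is zero.
\end{lemma}
\begin{proof}
Let $v_j$ be the charge vector ($\alpha_{a_j}$ or $\beta_{a_j}$) of the $j$th factor, and let $\xi_m=\sum_jv_jz_j^m$.
Up to a non-vanishing function, $\Phi_\va\omega$ is $\exp(\sum_{m>0}\xi_m\cdot\rho_{-m}/m)$ applied to a boson vacuum.
Pairing with $\eta$ identifies the states of that charge with the polynomials in the components of the $\xi_m$.

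(i) Only finitely many charges, and only $\xi_1,\ldots,\xi_d$ for some $d$, occur.
If $N$ is large, each of these charges is reached by an $\va$ in which every electron spin occurs at least $d$ times.
The $\alpha_a$ form a basis, so the components of $\xi_1,\ldots,\xi_d$ are then algebraically independent. The case of large $M$ is the same.

(ii) Take a point with distinct non-zero $z_j$. By the Vandermonde determinant, $z\mapsto(\xi_m)$ is an immersion there for each $\va$, and different $\va$ give different image points.
Hence the components of $f_\eta$ can have arbitrary, independently chosen jets at this point.
\end{proof}

\noindent{\em Step 1: singlet vacua.}
Let $\omega$ be a singlet vacuum of charge $q$.
On the states $J^{ab}_{-1}\omega$ we have $\cC=1$, and $W$ exceeds its value on $\omega$ by $2\nu q$.
To see the latter, note that $C(\one,v,v)=\nu\,v\cdot v$ for the polarized form. Also $C(\ve_a-\ve_b)=0$, and for $a\neq b$ the state is a boson vacuum of charge $q\one+\ve_a-\ve_b$.
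Moreover, $J_1^{+,cd}J_{-1}^{-,fe}\omega=\delta_{df}\delta_{ce}\,\omega$.
Therefore \eqref{inter} and \eqref{Sigma0} give, for all $N$ and $M$,
\begin{equation}\label{fSigma}
f_{\Sigma\eta}=\Bigl(\chi\bigl(u-\nu q-\tfrac12\ad H_{N,M}\bigr)\hat\Sigma\Bigr)f_\eta,\qquad
f_{\cH\eta}=(H_{N,M}+\text{const})f_\eta .
\end{equation}
If $\hat\Sigma$ commutes with $H_{N,M}$, it follows that
\begin{equation}\label{fT}
f_{\Sigma\eta}=\chi(u-\nu q)\hat\Sigma f_\eta,\qquad f_{\cT(u)\eta}=\tau_q(u)\hat T(u)f_\eta .
\end{equation}
Here $\tau_q=1+O(u^{-1})$ is the scalar solution of $\tau_q(u)/\tau_q(u-g)=\chi(u-\nu q)/\chi(u)$.

\smallskip\noindent{\em Step 2: from $M=0$ to the Fock space.}
For $M=0$ all $f_\eta$ lie in $\cP$, by \eqref{circ}.
By Lemmas~\ref{lem:Dunkl} and \ref{lem:faith}(ii), $\hat\Sigma$ commutes with $H_{N,0}$ and obeys \eqref{fact}, and $\hat T$ obeys \eqref{RTT}. Thus \eqref{fT} holds.
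Take $N\equiv F\pmod n$ large and apply Lemma~\ref{lem:faith}(i). We find that $\cT$ obeys \eqref{RTT}, and that
\begin{equation}\label{Fockfact}
[\cH,\Sigma]=0,\qquad\Sigma^{ad,cb}(u)=\chi(u)\,\cT^{ad}(u)\bigl(\cT(u-g)^{-1}\bigr)^{cb}.
\end{equation}
In particular, the $\cH^{\nu,k}$ commute.

By \eqref{fT}, $\cH^{\nu,k}$ acts on $f_\eta$ as $\sum_jY_j^{k-1}$ plus its eigenvalue on $\omega$.
Appendix~\ref{app:kernel} shows that $\sum_jY_j^{k-1}$ acts in the same way on both sets of variables in $(\Phi(z)\omega,\Phi(w)\omega)$.
By Lemma~\ref{lem:faith}(i), $\cH^{\nu,k}$ is therefore symmetric.

It also follows that $\cH^{\nu,3}-\cH$ multiplies $f_\eta$ by its eigenvalue $\delta(q)$ on $\omega$.
This is a polynomial in $q$ with $\delta(0)=0$.
The state $\Phi^{n,0}\omega$ has a non-zero component along a singlet vacuum of charge $q+\nu$, so $\delta(q+\nu)=\delta(q)$.
Hence $\delta=0$ and $\cH^{\nu,3}=\cH$.
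The same argument identifies $\cH^{\nu,1}$ and $\cH^{\nu,2}$, since the commutators of the stated operators with $\phi_a$ are $\phi_a$ and $D\phi_a$.

\smallskip\noindent{\em Step 3: from the Fock space to all $M$.}
By \eqref{fSigma}, \eqref{Fockfact} and Lemma~\ref{lem:faith}(ii),
\[
\chi\bigl(u-\nu q-\tfrac12\ad H_{N,M}\bigr)[H_{N,M},\hat\Sigma]=0 .
\]
The series $\chi$ is invertible, so $[H_{N,M},\hat\Sigma]=0$. Thus \eqref{fT} holds for all $N$ and $M$.
Lemma~\ref{lem:faith}(ii) now gives \eqref{RTT} and \eqref{fact} for $\hat T$. This proves the commutation statements in (c).

\smallskip\noindent{\em Step 4: all ground states.}
We can now use \eqref{S0}. By \eqref{inter} and the uniqueness in \eqref{cT},
\[
\Phi^\top\cT(u)=\bigl(\hat T(u)\cT(u)+\text{terms of positive degree}\bigr)\Phi^\top .
\]
The quantum determinant is multiplicative, so
\[
\Phi^\top\cH^{\nu,k}=\bigl(H^{(k)}_{N,M}+\cH^{\nu,k}+\text{terms of positive degree}\bigr)\Phi^\top .
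\]
Pairing with a ground state removes the terms of positive degree. This proves \eqref{allk}.
Comparison with (a) identifies $H^{(3)}_{N,M}$.

\smallskip\noindent{\em Step 5: the form of $H^{(k)}_{N,M}$.}
Give $u$ and $D_j$ weight one. Since $H_{N,M}$ is $\sum_j\epsilon_jD_j^2$ plus a potential, up to terms of lower weight we have
\[
\hat B\approx\sum_j\frac{z_jX_j^-}{u-\epsilon_jD_j},\qquad
\hat S-1\approx-pg\sum_j\frac{X_j^-}{(u-\epsilon_jD_j)^2},\qquad
\hat T-1\approx p\sum_j\frac{X_j^-}{u-\epsilon_jD_j}.
\]
Here $X_j^-$ is formed as in \eqref{Sigma}, and we used $\hat J_1=\nu\sum_j\epsilon_j^{-1}z_j^{-1}$.
Since $\sum_aX_j^{-,aa}=\epsilon_j^{-1}$, we get $\log\qdet\hat T\approx p\sum_j\epsilon_j^{-1}(u-\epsilon_jD_j)^{-1}$. This is \eqref{symbol}.

By \eqref{H}, the model is itself of the form \eqref{comp}, with the first particle as the first system. The degree is the homogeneity in $z_2,\ldots,z_{N+M}$.
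The argument of Step~4 then gives the last statement in (c).
The one-electron operator is given by Lemma~\ref{lem:Dunkl}, and the one-hole operator is computed in Appendix~\ref{app:hole}. \hfill$\square$

\section{Diagonalization of the collective field Hamiltonians}\label{sec:basis}
\subsection{Anyon states}
For a level $l=nm+a$, let $\phi[l]$ be the coefficient of $z^m$ in $\phi_a^\circ(z)$. Let $\bar\phi[l]$ be the coefficient of $z^{-m-1}$ in $\bar\phi_a^\circ(z)$.
For $p=0$ these operators fill and empty the level $l$.
Fix a sector $\cD_{F,t}$. With the vacuum \eqref{omega}, the {\em anyon states} are
\[
\eta^{N,M}(\vl)=\phi[l_1]\cdots\phi[l_N]\,\bar\phi[l_{N+1}]\cdots\bar\phi[l_{N+M}]\,\omega_{N,M},\qquad\vl\in\Z^{N+M}.
\]
Write $l_j=nm_j+a_j$. By \eqref{circ}, this state is the coefficient of $\prod_jz_j^{\kappa_j}$ in $\Phi_\va\,\omega_{N,M}$, where the {\em pseudo-momenta} are
\begin{equation}\label{kappa}
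\kappa_j=\begin{cases}m_j+\frac12+p\,(N-j+\frac12)+\nu t_0+\sigma F_0&(j\leq N),\\[2pt]
-m_j-\frac12-\frac pg(N+M-j+\frac12)-\nu^{-1}t_0-\bar\sigma F_0&(j>N).\end{cases}
\end{equation}

\subsection{Completeness}
A {\em path} is an infinite sequence $(N_i,M_i)_{i\geq0}$ of pairs of non-negative integers, with $N_0M_0=0$ and each step equal to $(1,1)$, $(0,1)$ or $(1,0)$.
Given a path, a {\em label} $(i,\vl)$ stands for the state $\eta^{N,M}(\vl)$ with $(N,M)=(N_i,M_i)$.
It is {\em admissible} if
\begin{equation}\label{adm}
l_1>\cdots>l_N>F_0\geq l_{N+M}>\cdots>l_{N+1},
\end{equation}
and if in addition $l_{N+M}<F_0$ when the step leading to $i$ is $(0,1)$, and $l_N>F_0+1$ when it is $(1,0)$.
We order the labels by increasing $i$, and for equal $i$ by decreasing lexicographic order of $(l_1,\ldots,l_N,-l_{N+1},\ldots,-l_{N+M})$.

\begin{theorem}\label{Thm:basis}
For every path, the admissible anyon states form a basis of $\cD_{F,t}$.
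Applying the Gram-Schmidt process to them in each degree, in the order above, gives an orthogonal basis of common eigenstates of all $\cH^{\nu,k}$.
The eigenvalues are
\begin{equation}\label{eig}
\sum_{j\leq N}\kappa_j^{k-1}+\sum_{j>N}d_k(\kappa_j)+(\omega_{N,M},\cH^{\nu,k}\omega_{N,M}).
\end{equation}
\end{theorem}

To compare with \cite{ES,AL}, let $n=1$ and $g=r/s>1$. Write the charge of $\omega_{N,M}$ as $Q/\sqrt{rs}$, with $Q\in\Z$.
The pairs $(N,M)$ with $1-s\leq Q\leq r-s$ form a path. Its step is $(0,1)$ if $Q>0$, and $(1,1)$ otherwise.
In the labels of \cite{AL}, admissibility reads
\[
n_1\geq\cdots\geq n_N\geq M,\qquad n_{N+1}\geq\cdots\geq n_{N+M}\geq0,\qquad n_{N+M}\geq1\ \text{ if }Q>0 .
\]
For $s=1$ these are the states of \cite[Eq.~(III.27)]{ES}.
(In \cite{AL} the extra condition for $Q>0$ is put on $n_N$. We follow \cite{ES}, since otherwise some vacua are counted twice.)
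For a Jain edge one can take a path with one step $(1,1)$ after every $np$ steps $(0,1)$. Only finitely many inequivalent vacua then occur.

\subsection{Proof of Theorem~\ref{Thm:basis}}
\begin{lemma}\label{lem:lead}
Let $\eta\in\cD_{F,t}$ be homogeneous and non-zero. Among all labels whose state is not orthogonal to $\eta$, the first one is admissible.
\end{lemma}
\begin{proof}
Such labels exist by Lemma~\ref{lem:faith}(i). For each $i$, only finitely many states of a given degree are non-zero, so there is a first label $(i,\vl)$.

Write $w_k=z_{N+k}$ and $b_k=a_{N+k}$.
By \eqref{circ} and \eqref{sig}, the generating function of the numbers $(\eta,\eta^{N,M}(\vl))$ is
\[
\prod_{j<k\leq N}(1-z_k/z_j)^p\prod_{j<k\leq M}(1-w_k/w_j)^{-p/g}\;G^{N,M},
\]
where
\[
G^{N,M}=\Bigl(\eta,\prod_j\Gamma_+(z_j)^\sigma\prod_k\Gamma_+(w_k)^{-\bar\sigma}\,
\psi_{a_1}(z_1)\cdots\psi_{a_N}(z_N)\psi^*_{b_1}(w_1)\cdots\psi^*_{b_M}(w_M)|F_0,t\rangle\Bigr).
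\]
The prefactor does not change the leading term. The coefficients of $G^{N,M}$ are antisymmetric in the electron levels and in the hole levels.
So the levels of each kind are ordered as in \eqref{adm}.
The last operator acts on the vacuum, so $l_{N+M}\leq F_0$ if $M>0$, and $l_N>F_0$ if $M=0$.
This settles the case $i=0$.

For $i>0$, the function $G$ of the preceding point of the path vanishes.
If the step is $(0,1)$, then $l_{N+M}\neq F_0$, because $\bar\phi[F_0]\omega_{N,M}=\pm\omega_{N,M-1}$.
Let $\varepsilon=1$ if the step is $(1,0)$, and $\varepsilon=0$ otherwise.
It remains to exclude $l_N\leq F_0+\varepsilon$ when $N\geq1$.

Suppose that $l_N\leq F_0+\varepsilon$. Replacing $\eta$ by $(\phi[l_1]\cdots\phi[l_{N-1}])^\top\eta$, we may assume $N=1$.
Then $G=G^{1,M}$ is non-zero and contains no electron level above $F_0+\varepsilon$.
It is rational in $z=z_1$, and its expansion at $z=0$ is obtained by anticommuting $\psi_a(z)$ to the right.
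In that expansion, the coefficient of the level $F_0+1$ is $\pm G^{0,M}$.
The same observation shows that $G^{1,M-1}=0$ implies $G^{0,M-1}=0$. Thus
\begin{equation}\label{vanish}
G^{0,M}=0\quad\text{if }\varepsilon=1,\qquad G^{0,M-1}=0\quad\text{if }\varepsilon=0 .
\end{equation}

Define integers $\gamma_a$ by the condition that $nm+a\leq F_0+\varepsilon$ exactly when $m<\gamma_a$. Then $\sum_a\gamma_a=F_0+\varepsilon$.
The function $z^{-\gamma_a}G_{a,\vb}$ vanishes at $z=\infty$, and it is regular at $z=0$ by the above. Its partial fraction expansion gives
\begin{equation}\label{pf}
G_{a,\vb}=\sum_{k=1}^M(-1)^{k-1}\delta_{ab_k}\frac{(z/w_k)^{\gamma_a}}{z-w_k}\,h(w_k;w_1,\ldots,\widehat{w_k},\ldots,w_M),
\end{equation}
where each $w_j$ after the semicolon carries its spin $b_j$, and
\[
h(\zeta;w_2,\ldots,w_M)=\Bigl(\eta,\Gamma_+(\zeta)^{\sigma-\bar\sigma}\prod_{k\geq2}\Gamma_+(w_k)^{-\bar\sigma}\,\psi^*_{b_2}(w_2)\cdots\psi^*_{b_M}(w_M)|F_0,t\rangle\Bigr).
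\]
If $M=0$, this already gives $G=0$. For $M\geq1$ we show that $h=0$.

Set $w_1=\zeta$ and $b_1=a$, sum $\zeta G_{a,\vb}$ over $a$, and take the constant term of the Laurent expansion at $z=\zeta$.
We have $\sigma-\bar\sigma=p/\nu$ and
\[
\sum_a\psi_a(z)\psi^*_a(\zeta)=\frac n{z-\zeta}+\frac1\zeta\Bigl(\sum_mJ_m\zeta^{-m}-nt\Bigr)+O(z-\zeta).
\]
Computing the constant term from the definition of $G$ and from \eqref{pf} therefore gives
\[
\Bigl(\frac gpD_\zeta+F_0-\sum_{k\geq2}\frac\zeta{\zeta-w_k}\Bigr)h
=(F_0+\varepsilon)h-\sum_{k\geq2}\frac\zeta{\zeta-w_k}\Bigl(\frac\zeta{w_k}\Bigr)^{\gamma_{b_k}}s_kh,
\]
where $s_k$ exchanges $\zeta$ and $w_k$. For the polynomial $\tilde h=h\prod_{k\geq2}w_k^{\gamma_{b_k}}$, this reads
\begin{equation}\label{sing}
\Bigl(gD_\zeta-p\varepsilon-p\sum_{k\geq2}\frac\zeta{\zeta-w_k}(1-s_k)\Bigr)\tilde h=0 .
\end{equation}
If $\varepsilon=0$, then $\zeta$ divides $\tilde h$, by \eqref{vanish}.
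If $\varepsilon=1$, then $\tilde h$ is divisible by each $w_k$ whose spin is that of the level $F_0+1$.

Suppose $\tilde h\neq0$. Among its monomials $\zeta^m\prod_kw_k^{m_k}$ with maximal $m^2+\sum_km_k^2$, choose one with minimal $m$.
Modulo monomials with a smaller sum of squares, $\frac\zeta{\zeta-w}(1-s)$ maps $\zeta^mw^{m'}$ to itself if $m>m'$, to $0$ if $m=m'$, and to $-\zeta^{m'}w^m$ if $m<m'$.
The coefficient of the chosen monomial in \eqref{sing} thus gives
\[
gm=pr,\qquad r\equiv\varepsilon+\#\{k:m_k<m\}.
\]
If $m=0$, then $\varepsilon=r=1$, which is impossible.
Let $m\geq1$. Variables of equal spin have distinct exponents, by antisymmetry. Together with the divisibility for $\varepsilon=1$, this gives $0\leq r\leq nm$.
Hence $gm-pr\geq m\min(g,1)>0$, which is again impossible.
So $h=0$ and $G=0$, a contradiction.
\end{proof}

By Lemma~\ref{lem:lead}, the admissible states span $\cD_{F,t}$. To prove independence we count them.
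The fermion basis of $\cD_{F,t}$ is labelled by partitions $\lambda$, with filled levels $F+1-j+\lambda_j$.
The vectors $\vl$ obeying \eqref{adm} correspond, by filling and emptying these levels, to the partitions with $\lambda_N\geq M\geq\lambda_{N+1}$ (where $\lambda_0=\infty$).
This correspondence preserves the degree.
Checking the three kinds of step, one sees that $(i,\vl)$ is admissible exactly when $i$ is the first index with $\lambda_{N_i+1}\leq M_i$.
So each partition occurs once. In each degree the number of admissible states equals the dimension, and they form a basis.

Lemma~\ref{lem:lead} also shows that, in each degree, the admissible states up to a given label span the same space as all anyon states up to that label.
Now take the coefficient of $\prod_jz_j^{\kappa_j}$ in \eqref{allk}, and use the last statement of Theorem~\ref{Thm:Main}(c) repeatedly.
This shows that $\cH^{\nu,k}\eta^{N,M}(\vl)$ is \eqref{eig} times $\eta^{N,M}(\vl)$, plus a combination of earlier states.
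So $\cH^{\nu,k}$ is triangular in the admissible basis. Being symmetric, it is diagonal in the orthogonalized basis. \hfill$\square$

\section{Other abelian edges}\label{sec:K}
Let now $K$ be any positive definite real symmetric matrix.
Choose bases $(\alpha_a)$ and $(\beta_a)$ of $\R^n$ with $\alpha_a\cdot\alpha_b=K_{ab}$ and $\alpha_a\cdot\beta_b=-\delta_{ab}$.
Define $\phi_a$ and $\bar\phi_a$ by \eqref{vertex} on an orthogonal sum of charged boson Fock spaces, with unitary Klein factors that commute up to phases.

We say that $K$ {\em has a collective field description} if there is a symmetric operator $\cH$, preserving the charges and the energy, such that
\begin{equation}\label{CFD}
\cH\,\Phi^{N,M}|0\rangle=\bigl(\epsilon_1D_1^2+\epsilon_2D_2^2+U_{N,M}(x_1-x_2)\bigr)\Phi^{N,M}|0\rangle\qquad(N+M=2).
\end{equation}
Here the $U_{N,M}$ are arbitrary meromorphic matrix functions. The $\epsilon_j$ are non-zero real numbers that may depend on the kind and the spin of the $j$th particle.

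\begin{theorem}\label{Thm:K}
The matrix $K$ has a collective field description if and only if, after a permutation of the indices, it is a direct sum of matrices of the form \eqref{K}.
\end{theorem}

For example, the Halperin matrix $\bigl(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\bigr)$ has none.

\begin{proof}
For a direct sum, add the operators \eqref{cH} of the blocks. We prove the converse.

\smallskip\noindent{\em Step 1: an exchange term is needed.}
Consider a component of $\Phi^{N,M}$ whose two charge vectors are linearly independent, with Gram matrix $\bigl(\begin{smallmatrix}A&C\\C&B\end{smallmatrix}\bigr)$ and $C\neq0$.
Take the inner product of the corresponding states at positions $\bar y$ and $x$. Up to a constant, it is
\[
\cK=\frac{\sin^C\frac12(x_1-x_2)\,\sin^C\frac12(y_1-y_2)}{\theta_{11}^A\theta_{22}^B\theta_{12}^C\theta_{21}^C},\qquad\theta_{jk}=\sin\tfrac12(x_j-y_k).
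\]
Put $\Lambda=\cK^{-1}\sum_j\epsilon_j(\partial_{y_j}^2-\partial_{x_j}^2)\cK$. As $\delta=x_1-y_2\to0$,
\begin{equation}\label{pole}
\Lambda=\frac{(\epsilon_2-\epsilon_1)C(C+1)}{\delta^2}
+\frac C\delta\Bigl((\epsilon_1C-\epsilon_2B)\cot\frac{y_2-x_2}2+(\epsilon_2C-\epsilon_1A)\cot\frac{y_2-y_1}2\Bigr)+O(1).
\end{equation}
This is singular, because $C^2<AB$.
Suppose that $U_{N,M}$ coupled our component to no other component of the same total charge. The symmetry of $\cH$ would then make $\Lambda$ a function of $x$ plus a function of $y$, contradicting \eqref{pole}.
So there is such a coupling.

\smallskip\noindent{\em Step 2: two electrons.}
Let $a\neq b$ and $C=K_{ab}\neq0$. The only other component with the charge of $(a,b)$ is $(b,a)$.
Put $\mu=A-C$ and $\mu'=B-C$, so that $\mu+\mu'>0$. We may assume $\mu\geq\mu'$.
By the symmetry of $\cH$ and analytic continuation,
\[
\Lambda+U(x_1-x_2)\Bigl(\frac{\theta_{11}}{\theta_{21}}\Bigr)^\mu\Bigl(\frac{\theta_{22}}{\theta_{12}}\Bigr)^{\mu'}
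-V(y_1-y_2)\Bigl(\frac{\theta_{11}}{\theta_{12}}\Bigr)^\mu\Bigl(\frac{\theta_{22}}{\theta_{21}}\Bigr)^{\mu'}
\]
is regular at generic points of $\delta=0$, for some non-zero meromorphic functions $U$ and $V$.

Let $\mu>\mu'$. The $V$-term is of exact order $\delta^{-\mu}$ and dominates the $U$-term, so $\mu\in\{1,2\}$.
If $\mu=2$, the double pole in \eqref{pole} forces $\epsilon_1\neq\epsilon_2$ and $\mu'=0$.
The $U$-term is then regular and the $V$-term does not depend on $x_2$. This gives $\epsilon_1C=\epsilon_2B=\epsilon_2C$, a contradiction.
If $\mu=1$, then $|\mu'|<1$. The residue must be single-valued in $x_2$, so $\mu'=0$.

Let $\mu=\mu'$. The two terms combine to $(U-V)(\theta_{11}\theta_{22}/\theta_{12}\theta_{21})^\mu$.
The factor $U-V$ can vanish identically on $\delta=0$ only if $U$ and $V$ are the same constant, which \eqref{pole} excludes. So again $\mu\in\{1,2\}$.
If $\mu=2$, then $U(y_2-x_2)-V(y_1-y_2)$ is a non-zero multiple of $(\cot\frac{y_2-x_2}2-\cot\frac{y_2-y_1}2)^2$. The cross term makes this impossible.

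We have shown that, for $a\neq b$,
\begin{equation}\label{star}
K_{ab}\neq0\quad\Longrightarrow\quad(K_{aa}-K_{ab},\,K_{bb}-K_{ab})\in\{(1,1),(1,0),(0,1)\}.
\end{equation}
Using two quasi-holes, we get the same for $K^{-1}$.

\smallskip\noindent{\em Step 3: an electron and a quasi-hole.}
Consider an indecomposable block of $K$ of size at least two, and an index $a$ in it. Then $\alpha_a$ and $\beta_a$ are not parallel.
By Step~1, $\alpha_a+\beta_a=\alpha_{a'}+\beta_{a''}$ for some $(a',a'')\neq(a,a)$.
Both $a'$ and $a''$ differ from $a$. They lie in the same block as $a$, since different blocks span orthogonal subspaces.
We may thus assume that $K$ is this block. Pairing with $\alpha_c$ gives
\begin{equation}\label{twin}
K_{ac}-K_{a'c}=\delta_{ac}-\delta_{a''c}.
\end{equation}

Suppose $a'\neq a''$, and put $d=K_{a'a'}$. Then $K_{aa'}=d$, $K_{aa}=d+1$ and $K_{aa''}=K_{a'a''}-1$.
By \eqref{star}, $K_{aa''}\in\{0,d,d+1\}$ and $K_{a'a''}\in\{0,d-1,d\}$. Hence $K_{a'a''}=1$ and $d$ is an integer.
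By \eqref{star} and indecomposability, all entries of $K$ are then non-negative integers.
The same argument applies to $K^{-1}$. This gives $(KK^{-1})_{aa'}>0$, which is false.
So $a'=a''$: every $a$ has a partner $a'\neq a$ with the same row in $K-I$, and likewise in $K^{-1}-I$.

If the case $(1,0)$ or $(0,1)$ occurred in \eqref{star}, then $a,a',b,b'$ would be distinct and
\[
|\alpha_a+\alpha_{a'}-\alpha_b-\alpha_{b'}|^2=4(K_{aa}+K_{bb}-2K_{ab}-1)=0 ,
\]
which is impossible. The same holds for $K^{-1}$.
Therefore $K=I+pE$ and $K^{-1}=I+p'E'$, where $E$ and $E'$ are indecomposable matrices of zeros and ones with unit diagonal.
The non-zero numbers $p$ and $p'$ cannot both be positive.
If $p'<0$, then $|p'|E'$ has spectral radius less than one, by positive definiteness and the Perron-Frobenius theorem.
So all entries of $K=\sum_{m\geq0}(|p'|E')^m$ are positive, and $K$ has the form \eqref{K}.
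If $p<0$, the same argument shows that $K^{-1}$ has this form, and hence so does $K$.
\end{proof}

\section{Concluding remarks}\label{sec:con}
Theorem~\ref{Thm:K} concerns the chosen electron operators and their dual quasi-holes, and identities of Schr\"odinger type. It does not exclude other integrable structures on other edges.
We have also not treated edges with counter-propagating modes, where $K$ is indefinite.

Two natural problems remain. The first is to compute the norms of the states in Theorem~\ref{Thm:basis}, in generalization of \cite{AHL}.
The second is to find an elliptic version of \eqref{intro} with both kinds of particles, in generalization of \cite{BLL}.

\appendix
\section{Computation details and proofs}\label{app}
\subsection{Proof of Lemma~\ref{lem:Dunkl}}\label{app:Dunkl}
Direct computation gives
\[
\Bigl[\sum_kY_k^2,z_j\Bigr]=(2\pi_j-1)z_j,\qquad z_j^{-1}\pi_jz_j=\pi_j+1+p\sum_{k\neq j}s_{jk},\qquad[z_k^{-1},\pi_j]=-pz_k^{-1}s_{jk}\ \ (k\neq j).
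\]
Put $r_j=(u-\pi_j)^{-1}$ and $\tilde r_j=z_j^{-1}r_jz_j$. Let $A^{ab}=\sum_jE_j^{ab}r_j$ and $\tilde A^{ab}=\sum_jE_j^{ab}\tilde r_j$.
For electrons, $X^{-,ab}=E^{ab}$ and $X^{+,ab}=E^{ab}+p\delta_{ab}$.
The first relation gives $\hat B^{ab}=\sum_jE_j^{ab}r_jz_j$ on $\cP$. The other two give
\begin{equation}\label{res}
\tilde r_j(v)-r_j(u)=r_j(u)\Bigl(u-v+1+p\sum_{k\neq j}s_{jk}\Bigr)\tilde r_j(v),\qquad[z_k^{-1},r_jz_j]=-p\,r_j\tilde r_ks_{jk}\ \ (k\ne j).
\end{equation}
In particular, $[\sum_kz_k^{-1},r_jz_j]=r_j\tilde r_j$.
On $\cP$, a factor $s_{jk}$ on the right may be replaced by $-P_{jk}$, and $E_j^{ab}E_k^{cd}P_{jk}=E_j^{ad}E_k^{cb}$. Hence
\[
[\hat J_1^{+,cd},\hat B^{ab}]=\delta_{ad}\tilde A^{cb}-\delta_{cb}A^{ad}+p\sum_{j\neq k}E_j^{ad}E_k^{cb}r_j\tilde r_k+p\,\delta_{cd}\sum_jE_j^{ab}r_j\tilde r_j .
\]
The last two terms add up to $pA^{ad}\tilde A^{cb}$. Thus $\hat\Sigma^{ad,cb}=(1+pA)^{ad}(1-p\tilde A)^{cb}$.

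Now multiply the first identity in \eqref{res} by $E_j^{ab}$ and sum over $j$. On $\cP$ this gives the matrix identity
\[
\tilde A(v)-A(u)+pA(u)\tilde A(v)=(u-v+g)\sum_jE_jr_j(u)\tilde r_j(v).
\]
For $v=u+g$ it says that $1-p\tilde A(u+g)$ is the inverse of $T(u)=1+pA(u)$.
So $T$ obeys \eqref{fact} and \eqref{That}, and $\hat T=T$ by uniqueness. \hfill$\square$

\subsection{The identity \eqref{opid} for one particle}\label{app:one}
Let $\phi=(\phi_a)$ be an electron, and put
\[
A_+=\sum_{m>0}\sum_{a,b}mz^mJ^{ab}_{-m}X^{ab}\phi,\qquad A_-=-\sum_{m>0}\sum_{a,b}mz^{-m}X^{ab}\phi\,J^{ab}_m .
\]
By \eqref{JPhi}, $[\cC,\phi]=A_+-A_-$. We claim that
\begin{equation}\label{Wphi}
[W,\phi]=(D^2+c_\nu)\phi+p(A_++A_-).
\end{equation}

Fix $a$, and put $\alpha=\alpha_a$ and $\lambda_d=\ve_a-\ve_d$.
Let $w=z\ee^\tau$ and $\vartheta=\frac12\frac{w+z}{w-z}=\frac1\tau+\frac\tau{12}+O(\tau^3)$.
By Wick's theorem, the products of $\no{C(\rho(w))}$ and $\phi_a(z)$ in the two orders are the two expansions of $\no{C(\rho(w)+\vartheta\alpha)\phi_a(z)}$.
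Taking the residue at $\tau=0$ gives
\begin{equation}\label{W1}
[W,\phi_a]=\no{\bigl(C(\alpha,\rho,\rho)+C(\alpha,\alpha,D\rho)+\tfrac1{12}C(\alpha,\alpha,\alpha)\bigr)\phi_a},
\end{equation}
where $C(\cdot,\cdot,\cdot)$ is the symmetric trilinear form of $C$.

With $v'=v-\bar v\one$ we have $C(v)=\frac{1+g}2\sum_b(v_b')^3+3\nu\bar v\,v'\cdot v'+n\nu\bar v^3$.
Also $\alpha\cdot v=v_a'+\nu\bar v$ and $\sum_d(\lambda_d\cdot v)^2=n(v_a')^2+v'\cdot v'$. It follows that
\begin{equation}\label{W2}
\begin{aligned}
C(\alpha,v,v)&=(\alpha\cdot v)^2+\tfrac p2\textstyle\sum_d(\lambda_d\cdot v)^2,\\
C(\alpha,\alpha,v)&=(1+p)\,\alpha\cdot v+\tfrac p2\textstyle\sum_d\lambda_d\cdot v,\\
C(\alpha,\alpha,\alpha)&=(1+p)^2+\tfrac p2(n-1).
\end{aligned}
\end{equation}

For $d\neq a$, the current $J^{ad}(w)=\sum_mJ^{ad}_mw^{-m}$ is the vertex operator of charge $\lambda_d$. Therefore
\[
J^{ad}(w)\phi_d(z)=\frac1{2\sinh(\tau/2)}\no{\exp\bigl(\tau\lambda_d\cdot\rho+\tfrac12\tau^2\lambda_d\cdot D\rho+\cdots\bigr)\phi_a(z)}.
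\]
On the other hand, this product is $\vartheta\phi_a(z)$ plus the product normal ordered in the modes of $J^{ad}$.
The coefficient of $\tau$ in that normal ordered product is the contribution of $J^{ad}$ to $(A_++A_-)_a$.
Comparing coefficients of $\tau$, and adding the contribution of the diagonal currents, we get
\begin{equation}\label{W3}
(A_++A_-)_a=\no{\Bigl(\alpha\cdot D\rho+\frac12\sum_d\bigl((\lambda_d\cdot\rho)^2+\lambda_d\cdot D\rho\bigr)-\frac{n-1}8\Bigr)\phi_a}.
\end{equation}
Since $D^2\phi_a=\no{((\alpha\cdot\rho)^2+\alpha\cdot D\rho)\phi_a}$, equations \eqref{W1}--\eqref{W3} prove \eqref{Wphi}.
The constant is $\frac1{12}((1+p)^2+2p(n-1))=c_\nu$.
As $[J_0,\phi]=\nu\phi$, we obtain $[\cH,\phi]=D^2\phi+2pA_-$. This is \eqref{opid} for one electron.

Particle-hole conjugation sends $J^{ab}_m$ to $-J^{ba}_m$. Combined with $\nu\to1/\nu$, which sends $p$ to $-p/g$, it turns $\phi$ into $\bar\phi$ and $W-p\,\cC$ into $-(W-p\,\cC)/g$.
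Hence, with $A_-$ now formed from $\bar\phi$,
\[
[\cH,\bar\phi]=\bigl(-gD^2-g\,c_{1/\nu}+c_\nu/g\bigr)\bar\phi+2pA_- .
\]
The constant equals $(g-g^{-1})/12$. \hfill$\square$

\subsection{The kernel identity}\label{app:kernel}
Let $M=0$, and let $\omega$ be a singlet vacuum.
By \eqref{circ} and Wick's theorem, $(\Phi_\va(z)\omega,\Phi_\vb(w)\omega)$ is the antisymmetrization in the pairs $(w_j,b_j)$ of $\cK_0\prod_j\delta_{a_jb_j}$. Here, for some $\lambda\in\R$,
\[
\cK_0=\prod_{j<k}(z_j-z_k)^p(w_j-w_k)^p\prod_j\frac{(z_jw_j)^\lambda}{1-z_jw_j}\prod_{j,k}(1-z_jw_k)^{-p}.
\]
Up to the prefactors, this is Sahi's non-symmetric Cauchy kernel \cite{Sa}. With $\pi_j$ acting on $z$,
\[
\frac{\pi_j\cK_0}{\cK_0}=\lambda+\frac{(1+p)z_jw_j}{1-z_jw_j}+p\sum_{k\neq j}\frac{z_jw_j(1-z_kw_k)}{(1-z_jw_k)(1-z_kw_j)} .
\]
This is symmetric under $z\leftrightarrow w$.
The operator $s_{jk}$ also acts on $\cK_0$ in the same way in $z$ and in $w$. Hence so do $Y_j$ and its powers.
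Finally, $\sum_jY_j^{k-1}$ commutes with the antisymmetrization. \hfill$\square$

\subsection{The higher Hamiltonians for one quasi-hole}\label{app:hole}
Let $y=u+gD+(g-1)/2$. Let $\mathsf P$ be the matrix with entries $\mathsf P^{ab}=E^{ba}$, so that $\mathsf P^2=1$.
Then $\hat B=(p/g-\mathsf P)(y-g)^{-1}z$, and
\[
\hat S=\Bigl(1-\frac{p\mathsf P}y\Bigr)\Bigl(1+\frac{p\mathsf P}{y-g}\Bigr),\qquad
\hat T=c(y)\Bigl(1-\frac{p\mathsf P}y\Bigr),\qquad\frac{c(y)}{c(y-g)}=1-\frac{p^2}{(y-g)^2}.
\]
The quantum determinant is a scalar. Evaluating it on $\ve_n$ gives
\[
\Delta(y)\equiv\qdet\hat T=\frac{y-np}{y-(n-1)p}\prod_{i=0}^{n-1}c(y-ip).
\]
The ratio $\Delta(y)/\Delta(y-g)$ telescopes, and $\log\Delta(y)-\log\Delta(y-g)=\ell(y-g)-\ell(y-g+1)$.
The unique solution that is $O(u^{-1})$ is
\[
\log\Delta=-\frac{\sinh(\partial_u/2)}{\sinh(g\,\partial_u/2)}\,\ell(u+gD).
\]
By \eqref{Hk} and \eqref{dk} with $\tau=-\partial_u$, this says that $H^{(k)}_{0,1}=d_k(D)$. \hfill$\square$

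\end{document}
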